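\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title[Primitive pseudoperfect numbers]{A Proof of the Benkoski--Erd\H{o}s
Conjecture on Primitive Pseudoperfect Numbers}
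\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a conjecture made by Benkoski and Erd\H{o}s in 1974. An integer is
pseudoperfect if it is a sum of distinct proper divisors of itself, and
primitive pseudoperfect if moreover none of its proper divisors is
pseudoperfect. The conjecture states that the number $N(x)$ of primitive
pseudoperfect numbers up to $x$ is $O(x/(\log x)^k)$. We obtain this for
every $k$, in the stronger form
\[
 N(x)\le \frac{x}{(\log x)^{\frac1{25}\log\log\log x}}
 \qquad(x\text{ large}).
\]
As a consequence, the asymptotic formulas for the numbers of pseudoperfect
and of weird integers up to $x$ hold with error terms that save every power
of $\log x$. The proof uses the large sieve and the circle method to find
sets of divisors whose subset sums fill almost their whole range. A covering
argument then shows that an integer with such sets at all scales can rarely
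be extended to one that just fails to be pseudoperfect.
\end{abstract}

\maketitle

\section{Introduction}

The conjecture of Benkoski and Erd\H{o}s concerns the minimal integers that
can be assembled from their own divisors. Following Sierpi\'nski
\cite{Sierpinski}, call $n$ \emph{pseudoperfect} if it is a sum of distinct
proper divisors of $n$. Equivalently,
\begin{equation}\label{eq:def}
 1=\sum_{d\in\cD}\frac1d
 \qquad\text{for some set $\cD$ of divisors $d>1$ of $n$.}
\end{equation}
This property passes to multiples. A pseudoperfect number is
\emph{primitive} if it has no pseudoperfect proper divisor. Let
\[
 \cP=\{6,20,28,88,104,272,304,350,\ldots\}
\]
be the set of these numbers, and put $N(x):=\#\{n\le x:n\in\cP\}$.
Benkoski and Erd\H{o}s \cite{BE} conjectured that
\begin{equation}\label{eq:conj}
 N(x)=O\!\left(\frac{x}{(\log x)^k}\right),
\end{equation}
and hence that the reciprocals of the elements of $\cP$ have a finite sum.
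We establish \eqref{eq:conj} in its strongest reading, with $k$ arbitrary.

\begin{theorem}\label{thm:main}
For all sufficiently large $x$,
\[
 N(x)\le x\exp\!\left(-\tfrac1{25}\log\log x\,\log\log\log x\right).
\]
In particular, for every fixed $k$ the estimate \eqref{eq:conj} holds and
$\sum_{n\in\cP}(\log n)^k/n$ converges.
\end{theorem}

An integer $n$ is \emph{weird} if $\sigma(n)>2n$ but $n$ is not
pseudoperfect. The pseudoperfect numbers and the weird numbers have positive
asymptotic densities \cite{Erdos1970,BE}, which we denote by $\delta_{\rm p}$
and $\delta_{\rm w}$.

\begin{corollary}\label{cor:density}
Put $E(x):=x\exp(-\frac1{60}\log\log x\,\log\log\log x)$. As $x\to\infty$,
there are $\delta_{\rm p}x+O(E(x))$ pseudoperfect numbers and
$\delta_{\rm w}x+O(E(x))$ weird numbers up to $x$.
\end{corollary}

The model for the conjecture is the theory of primitive nondeficient numbers,
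the minimal solutions of $\sigma(n)\ge2n$ under divisibility. Erd\H{o}s
\cite{Erdos1935} showed that their counting function is
\begin{equation}\label{eq:erdos}
 \ll x\exp\bigl(-c\sqrt{\log x\log\log x}\bigr)
\end{equation}
for some $c>0$, and Avidon \cite{Avidon} improved the constant. These proofs
rest on the fact that $\sigma(n)/n$ is very close to $2$. That fact has no
counterpart for $\cP$, whose elements may have weird proper divisors, as
$350=5\cdot70$ does.

The convergence of $\sum_{n\in\cP}1/n$ is Erd\H{o}s Problem~469
\cite{Bloom}. To our knowledge, a proof of it was announced in 2026 by
Z.~J.~Lewis. We have not seen that manuscript, and we claim no priority for
the convergence statement. Convergence does not by itself give
\eqref{eq:conj}, and we know of no earlier proof of \eqref{eq:conj} for any
$k>1$. A different conjecture of Benkoski and Erd\H{o}s, that $n$ is
pseudoperfect once $\sigma(n)/n$ exceeds an absolute constant, was proved in
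unpublished work of Larsen (see \cite{WZ}) and by Hisamoto \cite{Hisamoto}.
Hisamoto's proof builds intervals of subset sums from many small primes. We
also build such intervals, but from a few large primes.

\subsection*{Outline of the proof}
We read the prime factors of $n\in\cP$ in increasing order. Each proper
initial product $m$ fails to be pseudoperfect, and we let $g(m)$ be the
amount by which the best sum in \eqref{eq:def} falls short of $1$. The later
primes have to close this gap, so the next prime is at most about $1/g(m)$.
Thus $n$ can have very large prime factors only if $g(m)$ sometimes drops
sharply. We show that this seldom happens.

\smallskip\noindent\emph{The early primes.}
Since $g(m)\ge1/m$, each new prime at most roughly doubles $\log m$. Outside
a small exceptional set, most primes fall noticeably short of doubling it,
whereas each of them doubles the number of divisors. The surplus of divisors
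makes their subset sums well spread, and it produces many divisors of
comparable size.

\smallskip\noindent\emph{Complete sets.}
After a sparse set of primes has been discarded by the large sieve, the circle
method gives a long interval of subset sums. With the divisors of comparable
size we enlarge it until it fills nearly the whole range of sums. Sets of
divisors with this property can then be produced at every scale.

\smallskip\noindent\emph{The late primes.}
Once $m$ has such sets, a new prime $q$ for which $g(mq)$ is much smaller
than $g(m)$ must lie just outside a long interval in which every new prime
makes $mq$ pseudoperfect. Few primes do so.

\smallskip
Several of the tools are borrowed. The link between slowly growing prime
factors and dense divisors is due to Tenenbaum \cite{Tenenbaum1986}. The
comparison of a random subset sum with a lazy walk goes back to Hal\'asz
\cite{Halasz} and to Kahn, Koml\'os and Szemer\'edi \cite{KKS}. Removing
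exceptional primes by the large sieve, so that a Fourier argument gives an
exact representation, is the scheme used for subset products by Li \cite{Li}.

\section{Notation and preliminary estimates}

We write $\tau(n)$ and $\sigma(n)$ for the number and the sum of the divisors
of $n$, and $\Omega(n)$ for its number of prime factors with multiplicity.
Put $\e(\alpha):=\exp(2\pi i\alpha)$, and let $\|\alpha\|$ be the distance
from $\alpha$ to $\mathbb Z$. Implied constants are absolute. Let $D(m)$ be
the set of divisors of $m$, and put
\[
 D^*(m):=D(m)\setminus\{m\},\qquad D(m;X):=D(m)\cap[1,X].
\]
For a finite set $\cA$ of positive integers, $\Sigma(\cA)$ is the set of its
subset sums, including $0$. The \emph{total} $W(\cA)$ is the sum of all its
elements. The \emph{mass} of a set of primes is the sum of their reciprocals.

If $n=p_1\cdots p_k$ with primes $p_1\le\cdots\le p_k$, the products
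$p_1\cdots p_j$ with $0\le j\le k$ are the \emph{prefixes} of $n$. For $j<k$
the prefix is \emph{proper}, and $p_{j+1}$ is its \emph{next prime}. We write
$n[y]$ for the prefix formed by the $p_i\le y$, and $n_{<q}$ for the prefix
formed by the $p_i<q$.

If $m$ is not pseudoperfect, its \emph{gap} is
\[
 g(m):=\frac1m\min\bigl\{r\ge1:\ m-r\in\Sigma(D^*(m))\bigr\}\ge\frac1m.
\]
For $\rho>1$, we say that $m$ is \emph{$\rho$-dense} if it has a divisor in
$(X/\rho,X]$ for every real $X\in[1,m]$.

\begin{lemma}[The next prime]\label{lem:next}
Let $n\in\cP$ and $\rho\ge\Omega(n)(\Omega(n)+1)$. If $m$ is a proper prefix
of $n$ with next prime $q$, then
\[
 q\le\frac{\rho}{g(m)}\le\rho m.
\]
Every prefix $m$ of $n$ is $\rho$-dense and satisfies $\sigma(m)\le\rho m$.
\end{lemma}

\begin{proof}
Put $h(m):=\sigma(m)/m=\sum_{d\mid m}1/d$. For $m\mid n$ we have
\[
 h(m)\le h(n)\le\prod_{p\mid n}\frac p{p-1}
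 \le\prod_{j=2}^{\Omega(n)+1}\frac j{j-1}=\Omega(n)+1\le\rho.
\]
Take a representation \eqref{eq:def} for $n$. Its terms with $d\mid m$ add up
to $a/m$ for some $a\in\Sigma(D^*(m))$, and $a<m$ because a proper prefix is
not pseudoperfect. Hence $g(m)\le h(n)-h(m)$. Now
$h(m'p)-h(m')\le h(m')/p$ for every integer $m'\ge1$ and prime $p$. Adding the
prime factors of $n/m$ one at a time, we get
$g(m)\le\Omega(n)h(n)/q\le\rho/q$.

Density follows by induction from the prefix $1$. Let $m$ be $\rho$-dense and
$1\le X\le mq$. If $X\le m$, use a divisor of $m$. If $X\ge q$, use $q$ times
a divisor of $m$. If $m<X<q$, use $m$ itself.
\end{proof}

The next lemma is our means of discarding integers.

\begin{lemma}[Primes prescribed by their prefixes]\label{lem:count}
Let $2\le y\le x$ and $0<\delta\le\frac12$. For every $m\ge1$ let $\cE(m)$ be
a set of primes exceeding $y$, of mass at most $\delta$. Let $r\ge1$. Among
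the $n\le x$ not divisible by the square of a prime exceeding $y$, the number
having at least $r$ prime factors $q$ with $q\in\cE(n_{<q})$ is
\[
 \ll x(\log x)^2(2\delta)^r.
\]
\end{lemma}

\begin{proof}
It suffices to bound the sum of $1/n$ by $O((\log x)^2(2\delta)^r)$. Call
$q\mid n$ marked if $q\in\cE(n_{<q})$. Fix $n[y]$ and the set $P$ of unmarked
prime factors exceeding $y$. The elements of $P$ cut $(y,\infty)$ into $|P|+1$
intervals. Fix also the numbers $r_0,\ldots,r_{|P|}$ of marked primes in
these intervals.

For a marked prime $q$, the prefix $n_{<q}$ is determined by these data and
the smaller marked primes. We may therefore sum the reciprocals of the marked
primes successively, starting with the largest, and the result is at most
$\delta^{\sum r_i}$. If $\sum r_i\ge r$, this is at most
$(2\delta)^r2^{-\sum r_i}$. Summation over the $r_i$ gives
$(2\delta)^r2^{|P|+1}$. Summing finally over $n[y]$ and $P$, we obtain
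\[
 2(2\delta)^r\prod_{p\le y}\Bigl(1-\frac1p\Bigr)^{-1}
 \prod_{y<p\le x}\Bigl(1+\frac2p\Bigr)\ll(2\delta)^r(\log x)^2.\qedhere
\]
\end{proof}

We need the large sieve \cite{MV} in the following form. If the points
$\beta_j$ are separated by at least $\delta$ modulo $1$, and
$f(\beta)=\sum_{0\le s\le M}c_s\e(s\beta)$ with $M\ge1$, then
\[
 \sum_j|f(\beta_j)|^2\ll(M+\delta^{-1})\int_0^1|f|^2.
\]

\begin{lemma}[Multiples of a frequency]\label{lem:sieve}
Let $f$ be as above. Suppose that $|\beta-a/b|\le b^{-2}$, where $b\ge2$ and
$\gcd(a,b)=1$. Then, summing over integers $q$,
\[
 \sum_{Q<q\le2Q}|f(q\beta)|^2\ll\Bigl(\frac Qb+1\Bigr)(M+b)\int_0^1|f|^2.
\]
\end{lemma}

\begin{proof}
For $1\le j\le b/2$ we have $\|j\beta\|\ge1/b-j/b^2\ge1/(2b)$. Split $(Q,2Q]$
into $O(Q/b+1)$ intervals of length at most $b/2$, and apply the large sieve
to each.
\end{proof}

\section{Anticoncentration for sums of divisors}

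For a finite set $\cA$ of positive integers, let $S_\cA$ be the sum of a
uniformly random subset of $\cA$. Let $Z_\cA:=\sum_{d\in\cA}\xi_dd$, where the
$\xi_d$ are independent and take the values $0,1,-1$ with probabilities
$\frac34,\frac18,\frac18$. Then
\begin{equation}\label{eq:majorant}
 |\EE\,\e(\alpha S_\cA)|=\prod_{d\in\cA}|\cos\pi d\alpha|
 \le F_\cA(\alpha):=\prod_{d\in\cA}\Bigl(1-\frac12\sin^2\pi d\alpha\Bigr)
 =\EE\,\e(\alpha Z_\cA).
\end{equation}
Since $F_\cA\ge0$, Fourier inversion gives
\[
 \kappa(\cA):=\int_0^1F_\cA=\PP(Z_\cA=0)=\max_s\PP(Z_\cA=s).
\]
Enlarging $\cA$ does not increase $\kappa(\cA)$.

\begin{definition}
For $V\ge1$, an integer $m$ is \emph{$V$-flat} if $\kappa(D(m;X))\le V/X$ for
all real $X\in[1,m]$.
\end{definition}

\begin{lemma}[Initial flatness]\label{lem:flat0}
A $\rho$-dense integer $m$ is $m^{1-\gamma}$-flat, where
$\gamma:=\log(4/3)/\log(2\rho)$.
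\end{lemma}

\begin{proof}
Let $1\le X\le m$ and $k=\lfloor\log X/\log(2\rho)\rfloor$. For $0\le i\le k$
choose a divisor $d_i\in((2\rho)^i/\rho,(2\rho)^i]$. Since $d_{i+1}>2d_i$,
the sum $\sum\xi_{d_i}d_i$ vanishes only if all its coefficients do. Hence
\[
 \kappa(D(m;X))\le(3/4)^{k+1}\le X^{-\gamma}\le m^{1-\gamma}/X.\qedhere
\]
\end{proof}

A new prime can create extra coincidences among subset sums only if it divides
a nonzero signed sum of the old divisors. Each such sum has few prime factors,
and this leads to the following estimate.

\begin{lemma}[Adding one prime]\label{lem:flat1}
Let $m\ge1$ and $\Lambda\ge1$. There is a set $\cE_1(m)$ of primes, of mass
$O(\tau(m)\log\sigma(m)/\Lambda)$, with the following property. If $m$ is
$V$-flat and $q\notin\cE_1(m)$ is a prime not dividing $m$, then $mq$ is
$V'$-flat, where
\[
 V':=2V\max\{\Lambda,Vq/m\}.
\]
\end{lemma}

\begin{proof}
Put $Z_X:=Z_{D(m;X)}$. Let $\cE_1(m)$ consist of the primes $q$ for which
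\[
 \PP(q\mid Z_X,\ Z_X\ne0)>\Lambda/q
\]
for some $X\ge1$. As $|Z_X|\le\sigma(m)$, the sum of the left side over all
primes is at most $\log\sigma(m)/\log2$. There are only $\tau(m)$ different
sets $D(m;X)$, so the bound for the mass follows.

Now let $1\le X\le mq$. If $X\le Vq$, then
\[
 \kappa(D(mq;X))\le\kappa(D(m;X))\le\frac V{\min\{X,m\}}
 \le\frac VX\max\Bigl\{1,\frac{Vq}m\Bigr\}\le\frac{V'}X.
\]
Suppose that $X>Vq$, so that $1\le X/q\le m$. The set $D(mq;X)$ is the
disjoint union of $D(m;X)$ and $qD(m;X/q)$. Therefore
\begin{align*}
 \kappa(D(mq;X))&=\sum_s\PP(Z_X=-qs)\,\PP(Z_{X/q}=s)
 \le\frac{Vq}X\,\PP(q\mid Z_X)\\
 &\le\frac{Vq}X\Bigl(\frac V{\min\{X,m\}}+\frac\Lambda q\Bigr)
 \le\frac VX\Bigl(\max\Bigl\{1,\frac{Vq}m\Bigr\}+\Lambda\Bigr)
 \le\frac{V'}X.\qedhere
\end{align*}
\end{proof}

\section{Regular integers and their early prime factors}

From now on $x$ is sufficiently large. Put
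\begin{gather*}
 L:=\log x,\qquad L_2:=\log L,\qquad L_3:=\log L_2,\\
 \rho:=L_2^5,\qquad \eta:=L_2^{-1/2},\qquad \tau_0:=2^{L_2^2},\qquad
 \Lambda:=\exp(L^{0.01}),\qquad U:=\exp(L^{0.1}),
\end{gather*}
and
\[
 y_i:=\exp(L^{a_i}),\qquad
 (a_0,\ldots,a_5):=(0.02,\ 0.11,\ 0.2,\ 0.5,\ 0.6,\ 0.9).
\]
We use freely that $L$, $\rho$ and $\tau_0$ are $\Lambda^{o(1)}$, and that
each of $\Lambda,y_0,U,y_1,y_2,y_3,y_4,y_5$ exceeds any fixed power of its
predecessor in this list. We have not optimized the exponents.

A prime factor $q>y_0$ of $n$ is \emph{thin} if $n_{<q}<q^{1+\eta}$.

\begin{definition}
An integer $n\in\cP$ with $\sqrt x<n\le x$ is \emph{regular} if:
\begin{enumerate}[label=\textnormal{(R\arabic*)},leftmargin=3.1em]
\item $\Omega(n)\le L_2^2$, and $p^2\nmid n$ for all primes $p>y_0$;
\item $n$ has at most $L_2/10$ thin prime factors;
\item no prime factor $q>y_0$ of $n$ lies in $\cE_1(n_{<q})$.
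\end{enumerate}
\end{definition}

Under (R1), Lemma~\ref{lem:next} applies with our value of $\rho$, and
$\tau(n)\le\tau_0$.

\begin{lemma}[Irregular integers]\label{lem:irregular}
At most $x\exp(-(\frac1{20}+o(1))L_2L_3)$ elements of $\cP\cap[1,x]$ fail to
be regular.
\end{lemma}

\begin{proof}
The $n\le\sqrt x$ are negligible. Since
\[
 \sum_{n\le x}(3/2)^{\Omega(n)}
 \le x\prod_{p\le x}\Bigl(1-\frac3{2p}\Bigr)^{-1}\ll xL^{3/2},
\]
condition (R1) fails for $O(xL^{3/2}(2/3)^{L_2^2}+x/y_0)$ integers. Assume
(R1). For $m\le x$ with $\Omega(m)\le L_2^2$, the set $\cE_1(m)$ has mass at
most $\Lambda^{-1/2}$. By Lemma~\ref{lem:count} with $r=1$, condition (R3)
fails for $O(xL^2\Lambda^{-1/2})$ integers.

If $q$ is thin and $m=n_{<q}$, then $m^{1/(1+\eta)}<q\le\rho m$ and
$m>y_0/\rho$. By Mertens' theorem, the primes in this interval have mass
\[
 \log(1+\eta)+O\!\left(\frac{\log\rho}{\log y_0}\right)\le2\eta.
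\]
By Lemma~\ref{lem:count}, condition (R2) fails for
$O(xL^2(4\eta)^{L_2/10})$ integers, which is the stated bound.
\end{proof}

Let $n$ be regular. Its largest prime factor is at least
$x^{1/(2L_2^2)}>y_5$, so every $n_i:=n[y_i]$ is a proper prefix.
Lemma~\ref{lem:next} and (R1) give
\begin{equation}\label{eq:ni}
 y_i/\rho\le n_i\le y_i^{L_2^2},\qquad\text{whence}\qquad
 \log n_i=L^{a_i+o(1)}.
\end{equation}
If $q>y_0$ is a prime factor of $n$ and $m=n_{<q}$, then
$\log m\ge\frac12L^{0.02}$ and $q\le\rho m$. Consequently
\begin{equation}\label{eq:step}
 \frac{\log(mq)}{\log m}\le
 \begin{cases}
 2(1+L^{-0.01})&\text{always},\\
 2(1-\eta/3)&\text{if $q$ is not thin}.
 \end{cases}
\end{equation}

\begin{lemma}[Uniform flatness]\label{lem:flat}
If $n$ is regular, every prefix of $n$ divisible by $n_0$ is $U$-flat.
\end{lemma}

\begin{proof}
Let $\gamma\asymp1/L_3$ be as in Lemma~\ref{lem:flat0}. Define $V$ along these
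prefixes by
\[
 V(n_0):=n_0^{1-\gamma},\qquad V(mq):=2V(m)\max\{\Lambda,V(m)q/m\},
\]
where $q$ is the next prime of $m$. By Lemmas~\ref{lem:flat0}
and~\ref{lem:flat1} and by (R3), each $m$ is $V(m)$-flat. Call the step from
$m$ to $mq$ \emph{costly} if $V(m)q/m>\Lambda$. To count the costly steps, put
\[
 \theta(m):=1-\frac{\log V(m)}{\log m}\le1,\qquad\text{so that }
 \theta(n_0)=\gamma.
\]
At a step that is not costly,
\[
 \theta(mq)\ge\theta(m)-\frac{\log(2\Lambda)}{\log m}
 \ge\theta(m)-3L^{-0.01}.
\]
At a costly step,
\[
 \theta(mq)=\frac{2\theta(m)\log m-\log2}{\log(mq)}.
\]
Provided that $\theta(m)\ge0$, \eqref{eq:step} shows that this is at least
$\theta(m)-2L^{-0.01}$, and at least $(1+\eta/3)\theta(m)-L^{-0.01}$ if $q$
is not thin.

There are at most $L_2^2$ steps. By induction, the decreases of $\theta$ add up
to $o(\gamma)$, and $\theta\ge\gamma/2$ throughout. Each costly step whose
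prime is not thin therefore increases $\theta$ by at least $\gamma\eta/7$. As
$\theta\le1$, there are $O(1/(\gamma\eta))=o(L_2)$ such steps. By (R2), at
most $(0.1+o(1))L_2$ steps are costly.

A costly step has $\log V(mq)\le2\log V(m)+\log(2\rho)$, and any other step
adds $\log(2\Lambda)$ to $\log V$. Hence
\[
 \log V(m)\le2^{(0.1+o(1))L_2}\bigl(\log n_0+L_2^2\log(2\Lambda)\bigr)
 =L^{0.1\log2+0.02+o(1)}\le L^{0.1}.\qedhere
\]
\end{proof}

For regular $n$ we shall always write
\[
 w:=n_1,\qquad v:=n_2/n_1.
\]
These two integers are coprime, and $w$ exceeds any fixed power of $U$.

\begin{lemma}[Divisors of comparable size]\label{lem:cluster}
Let $n$ be regular and $K:=\lceil2\rho\rceil+1$. Then
$\tau(n_3/n_2)\ge L^{0.29}$, and $v$ has divisors
\[
 u_1<u_2<\cdots<u_K\le u_1w^{1/4}.
\]
\end{lemma}

\begin{proof}
Suppose that $n$ has $s$ prime factors in $(y_i,y_{i+1}]$, of which $s'$ are
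not thin. Multiplying the inequalities \eqref{eq:step} gives
\begin{equation}\label{eq:surplus}
 \tau(n_{i+1}/n_i)=2^s\ge\frac12\exp(\eta s'/3)\,
 \frac{\log n_{i+1}}{\log n_i}.
\end{equation}
For $i=2$, this and \eqref{eq:ni} prove the first claim.

For $i=1$ we get $2^s\ge L^{0.09+o(1)}$, so $s\ge0.12L_2$, and then
$s'\ge0.02L_2$ by (R2). At most $4\log n_2/\log n_1$ intervals of the form
$[w^{j/4},w^{(j+1)/4})$ are needed to cover $[1,v]$. By \eqref{eq:surplus},
one of them contains at least $\frac18\exp(\sqrt{L_2}/150)\ge K$ divisors
of~$v$.
\end{proof}

\section{Intervals of subset sums}

A prime factor $q\in(y_4,y_5]$ of $n$ is \emph{wide} if $n_{<q}\ge qy_3$, and
\emph{narrow} otherwise. We now show that almost every wide prime turns
flatness into a long run of consecutive subset sums.

\begin{proposition}[A run of consecutive sums]\label{prop:interval}
For every $m\ge1$ there is a set $\cE_2(m)$ of primes, of mass at most
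$\Lambda^{-1/2}$, with the following property. Let $n$ be regular, let $q$ be
a wide prime factor of $n$, and suppose that $m=n_{<q}$ and
$q\notin\cE_2(m)$. Then for every $u\mid v$ there is a set
$\cD\subseteq D(m)$ such that
\[
 \cA:=\cD\cup qu\,D(w;w^{1/2})\subseteq D(mq)
\]
has total at most $quw^{2/3}$, and $\Sigma(\cA)$ contains at least
$quw^{1/3}$ consecutive integers.
\end{proposition}

\begin{proof}
If $m$ does not precede a wide prime in any regular integer, take $\cE_2(m)$
to be empty. Otherwise $m$ determines $w$, $v$, $n_2$ and $n_3$, and both $m$
and $w$ are $U$-flat. Put $Y:=w^{1/2}$ and $B:=U^{10}$. Consider a divisor
$u$ of $v$ and a power of two $Q\in[y_4/2,y_5]$ such that
\[
 X:=2QuY\le m.
\]
Write $F:=F_{D(m;X)}$ and $f(\beta):=\EE\,\e(\beta S_{D(w;Y)})$. The
frequencies of $f$ lie in $[0,\tau_0Y]$. Flatness and \eqref{eq:majorant} give
\begin{equation}\label{eq:means}
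 \int_0^1F\le\frac UX,\qquad \int_0^1|f|^2\le\int_0^1|f|\le\frac UY.
\end{equation}
Let $\mathfrak M\subseteq\mathbb R/\mathbb Z$ be the set of points within
$2B/X$ of a fraction $a/(ub)$ with $a\in\mathbb Z$ and $1\le b\le B$. Let
$\mathfrak m$ be its complement, and put
$\mathfrak c:=\{\alpha:\|\alpha\|\le2B/X\}\subseteq\mathfrak M$.

\smallskip\noindent\emph{The minor arcs.}
Let $\alpha\in\mathfrak m$. By Dirichlet's theorem there is a reduced fraction
$a/b$ with
\[
 1\le b\le\frac{QY}B,\qquad
 \Bigl|u\alpha-\frac ab\Bigr|\le\frac B{bQY}\le\frac1{b^2}.
\]
Since $\alpha\notin\mathfrak M$, we have $b>B$. Also $Q,Y\ge B$. By
Lemma~\ref{lem:sieve}, summing over integers $q$,
\[
 \frac1Q\sum_{Q<q\le2Q}|f(qu\alpha)|^2
 \ll\tau_0U\Bigl(\frac1b+\frac1Q+\frac1Y+\frac b{QY}\Bigr)\ll U^{-8}.
\]
By Cauchy--Schwarz the average of $|f(qu\alpha)|$ is $O(U^{-4})$. We multiply
by $F(\alpha)$, integrate, and use \eqref{eq:means} and Markov's inequality.
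This shows that
\begin{equation}\label{eq:minor}
 \int_{\mathfrak m}F(\alpha)|f(qu\alpha)|\,d\alpha\le\frac1{U^2X}
\end{equation}
for all but $O(Q/U)$ integers $q\in(Q,2Q]$. Let $\cE_2(m)$ consist of the
primes that are exceptional for some pair $(u,Q)$ as above. Its mass is
$O(\tau_0L/U)$, which is less than $\Lambda^{-1/2}$.

\smallskip\noindent\emph{The major arcs away from zero.}
A point $\alpha\in\mathfrak M\setminus\mathfrak c$ lies within $2B/X$ of a
reduced fraction whose denominator $b_1$ satisfies $2\le b_1\le uB\le n_2$
and has no prime factor exceeding $y_2$. Every divisor $d$ of $n_3/n_2$ is
coprime to $b_1$. Since $X\ge y_4$, it follows that
\[
 \|d\alpha\|\ge\frac1{n_2}-\frac{2Bn_3}X\ge\frac1{2n_2}.
\]
As $n_2$ is $\rho$-dense, it has a divisor $d'$ with
$1/(2\rho)<d'\|d\alpha\|\le\frac12$, and then $\|d'd\alpha\|>1/(2\rho)$. The
products $d'd$ obtained in this way are distinct elements of $D(m;X)$. Using
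$|\sin\pi\beta|\ge2\|\beta\|$ and Lemma~\ref{lem:cluster}, we find that
\[
 F(\alpha)\le\exp\Bigl(-\frac{\tau(n_3/n_2)}{2\rho^2}\Bigr)\le\exp(-L^{0.28}).
\]
The measure of $\mathfrak M$ is at most $4uB^3/X\le n_2/X$, and
$\log n_2=L^{0.2+o(1)}$. Hence
\begin{equation}\label{eq:major}
 \int_{\mathfrak M\setminus\mathfrak c}F\le\frac1{U^2X}.
\end{equation}

\smallskip\noindent\emph{The central arc.}
Now let $q$ and $u$ be as in the statement, and choose the power of two $Q$
with $q\in(Q,2Q]$. Then $X\le qn_2\le qy_3\le m$, so the preceding estimates
apply. Take $\cD:=D(m;X)$. The union defining $\cA$ is disjoint because
$q\nmid m$. It has at most $\tau_0$ elements, each at most $X$, so
$W(\cA)\le\tau_0X\le quw^{2/3}$.

Let $\phi(\alpha):=\EE\,\e(\alpha S_\cA)$, so that
$|\phi(\alpha)|\le F(\alpha)|f(qu\alpha)|$. For integers $t$ put
\[
 \nu(t):=\PP(S_\cA=t)=\int_0^1\phi(\alpha)\e(-t\alpha)\,d\alpha,\qquad
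 \nu_0(t):=\int_{\mathfrak c}\phi(\alpha)\e(-t\alpha)\,d\alpha.
\]
By \eqref{eq:minor} and \eqref{eq:major}, $|\nu(t)-\nu_0(t)|\le2/(U^2X)$ for
all $t$. The variable $S_\cA$ takes at most $UX$ values, so
$\nu(t_0)\ge1/(UX)$ for some $t_0$. If $0\le t-t_0\le X/U^{14}$, then
\[
 |\nu_0(t)-\nu_0(t_0)|\le2\pi(t-t_0)\frac{2B}X\int_0^1F\le\frac{4\pi}{U^3X}.
\]
For these $t$ we conclude that $X\nu(t)\ge U^{-1}-4U^{-2}-4\pi U^{-3}>0$.
Thus $\Sigma(\cA)$ contains at least $X/U^{14}\ge quw^{1/3}$ consecutive
integers.
\end{proof}

\section{Complete sets and their propagation}

\begin{definition}
A set $\cA$ with total $W$ is \emph{$\varepsilon$-complete} if $\Sigma(\cA)$
contains every integer in $[\varepsilon W,(1-\varepsilon)W]$. An integer $m$
is \emph{$R$-rich} if, for every real $X\in[R,2\sigma(m)]$, some
$\Lambda^{-1}$-complete subset of $D(m)$ has its total in $[X/R,X]$.
\end{definition}

Throughout this section $n$ is regular. A prime factor $q\in(y_4,y_5]$ of $n$
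is \emph{good} if it is wide and $q\notin\cE_2(n_{<q})$.

\begin{lemma}[A first complete set]\label{lem:first}
If $q$ is good, then $D(n[q])$ contains a $w^{-1/3}$-complete set with total
at least $qw$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_K$ be as in Lemma~\ref{lem:cluster}, and let $\cA$ be given
by Proposition~\ref{prop:interval} with $u=u_1$. Put $T:=qu_1w^{1/3}$ and
\[
 \cC:=\{qu_id:\ 2\le i\le K,\ d\mid w,\ u_id\le u_1w\}.
\]
Since $\gcd(v,w)=1$, the products $u_id$ with $1\le i\le K$ and $d\mid w$ are
all different. Since also $q\nmid n_{<q}$, the sets $\cC$ and $\cA$ are
disjoint.

Let $T/2\le z\le qu_1w$. For each $i\ge2$ we have $1\le z/(qu_i)\le w$. As $w$
is $\rho$-dense, $\cC$ has an element $qu_id$ in $(z/\rho,z]$. Hence
\begin{equation}\label{eq:supply}
 \sum_{c\in\cC,\ c\le z}c>\frac{(K-1)z}\rho\ge2z.
\end{equation}

Adjoin the elements of $\cC$ to $\cA$ in increasing order. If the subset sums
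contain a run of at least $c$ consecutive integers, then adjoining $c$ extends
this run to the right by $c$. The initial run has at least $T$ elements, and by
\eqref{eq:supply} with $z=c/2$, each $c\in\cC$ exceeding $T$ is less than the
sum of its predecessors in $\cC$. So the run is extended at every step.

The run begins at a point of $[0,W(\cA)]$. Thus $\Sigma(\cA\cup\cC)$ contains
all integers in
\[
 [W(\cA),W(\cC)]=[W(\cA),\,W(\cA\cup\cC)-W(\cA)].
\]
Finally, $W(\cA)\le qu_1w^{2/3}$, while $W(\cC)\ge qu_1w$ by
\eqref{eq:supply}. Hence $\cA\cup\cC$ is the required set.
\end{proof}

\begin{lemma}[Dilation by a good prime]\label{lem:dilate}
Let $q$ be good, and let $\cB\subseteq D(n_{<q})$ be $\varepsilon$-complete
with total $W\ge y_4w$. Then $D(n[q])$ contains an
$(\varepsilon+1/y_4)$-complete set with total in $[qW,(1+1/y_4)qW]$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:interval} with $u=1$. The set $\Sigma(\cA)$
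contains $q$ consecutive integers, and the elements of $\cA\setminus\cD$ are
multiples of $q$. Hence $\Sigma(\cD)$ meets every residue class modulo $q$.
Also $W(\cD)\le qw^{2/3}\le qW/y_4$.

Consider the disjoint union $\cB':=q\cB\cup\cD$, whose total is
$W'=qW+W(\cD)$. Put
\[
 \Delta:=\varepsilon qW+W(\cD)\le(\varepsilon+1/y_4)W'.
\]
Given an integer $t\in[\Delta,W'-\Delta]$, choose $s\in\Sigma(\cD)$ with
$s\equiv t\pmod q$. Then $(t-s)/q$ is an integer in
$[\varepsilon W,(1-\varepsilon)W]$, so it lies in $\Sigma(\cB)$. Therefore
$t\in\Sigma(\cB')$.
\end{proof}

\begin{proposition}[Complete sets at all scales]\label{prop:rich}
Let $q_0\le q_1$ be prime factors of $n$, and suppose that every prime factor
of $n$ in $[q_0,q_1]$ is good. Then $n[q_1]$ is $R$-rich for every
$R\ge2\rho\,n[q_0]$.
\end{proposition}

\begin{proof}
Put $m_0:=n[q_0]$ and $m:=n[q_1]$. Lemma~\ref{lem:first} gives a
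$w^{-1/3}$-complete subset of $D(m_0)$ whose total $W$ satisfies
$y_4w\le W\le\rho m_0$. Let $k$ be a divisor of the squarefree integer $m/m_0$,
and apply Lemma~\ref{lem:dilate} to its prime factors in increasing order.
There are at most $L_2^2$ of them, and $w^{-1/3}+L_2^2/y_4\le\Lambda^{-1}$.
We obtain a $\Lambda^{-1}$-complete subset of $D(m)$ with total in $[kW,2kW]$.

Let $R\le X\le2\sigma(m)$. Then $1\le X/(2W)\le m$, so $m$ has a divisor $d$
in $(X/(2\rho W),X/(2W)]$. Take $k:=d/\gcd(d,m_0)$. Then $2kW\le X$ and
$kW>X/(2\rho m_0)\ge X/R$.
\end{proof}

\section{The upper bound}

\subsection{Stability of the gap}

The following lemma is the purpose of the complete sets.

\begin{lemma}[Sharp drops are rare]\label{lem:gap}
Let $R\ge\Lambda$, and let $m$ be $R$-rich and not pseudoperfect. Let
$\cE_3(m,R)$ be the set of primes $q\in(R^2,x]$ such that $q\nmid m$, the
integer $mq$ is not pseudoperfect, and
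\[
 g(mq)<g(m)/R^3.
\]
Then $\cE_3(m,R)$ has mass $O(L/\Lambda)$.
\end{lemma}

\begin{proof}
It suffices to show that $\cE_3(m,R)$ has $O(Q/\Lambda)$ elements in $(Q,2Q]$
for each $Q\ge R^2$.

For every integer $r$ with $1\le r\le2\sigma(m)/Q$ and
$m-r\in\Sigma(D^*(m))$, fix a $\Lambda^{-1}$-complete set
$\cA_r\subseteq D(m)$ with total $W_r\in[Qr/R,Qr]$. For
$s_0\in\Sigma(D(m)\setminus\cA_r)$ define the real interval
\[
 I(r,s_0):=\bigl\{t:\ W_r/\Lambda\le tr-s_0\le(1-1/\Lambda)W_r\bigr\}.
\]
Its length lies between $W_r/(2r)$ and $W_r/r$, hence between $Q/(2R)$ and~$Q$.

For a prime $q\nmid m$, the set $D^*(mq)$ is the disjoint union of $qD^*(m)$
and $D(m)$. If such a prime lies in $I(r,s_0)$, then $qr-s_0\in\Sigma(\cA_r)$,
and the identity
\[
 mq=q(m-r)+s_0+(qr-s_0)
\]
shows that $mq$ is pseudoperfect. So none of these intervals meets
$\cE_3(m,R)$.

Now let $q\in\cE_3(m,R)\cap(Q,2Q]$. Write the largest element of
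$\Sigma(D^*(mq))$ below $mq$ as $q(m-r)+s$, with $m-r\in\Sigma(D^*(m))$ and
$s\in\Sigma(D(m))$. Then $qr-s=mq\,g(mq)>0$. Hence $r\ge1$, which forces
$r\ge m\,g(m)$, and so
\[
 0<qr-s<\frac{qr}{R^3}.
\]
In particular $Qr\le2s\le2\sigma(m)$, so $\cA_r$ has been defined. Split $s$ as
$s_0+s_1$, with $s_0\in\Sigma(D(m)\setminus\cA_r)$ and $s_1\in\Sigma(\cA_r)$.
Then
\[
 0<qr-s_0\le W_r+\frac{2Qr}{R^3}\le\Bigl(1+\frac1\Lambda\Bigr)W_r.
\]
Thus the distance from $q$ to $I:=I(r,s_0)$ is at most
$2W_r/(\Lambda r)\le4|I|/\Lambda$. In particular $I$ meets $[0,3Q]$.

Take the union of all the intervals $I(r,s_0)$ that meet $[0,3Q]$. It is
contained in $[-Q,4Q]$, and each of its components has length at least
$Q/(2R)$. So there are at most $10R$ components. Every $q$ under consideration
lies outside the union, but within $4|C|/\Lambda$ of some component $C$. The
number of such integers is at most
\[
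 \sum_C2\Bigl(\frac{4|C|}\Lambda+1\Bigr)\le\frac{40Q}\Lambda+20R
 \ll\frac Q\Lambda.\qedhere
\]
\end{proof}

When $m$ does not satisfy the hypotheses of Lemma~\ref{lem:gap}, we let
$\cE_3(m,R)$ be empty.

\subsection{An exceptional prime in every window}

\begin{proposition}\label{prop:window}
Let $z\ge y_4$, put $z':=z^{L_2^5}$ and $R:=z^{3L_2^2}$, and suppose that
$z'\le y_5$. Then every regular $n$ has a prime factor $q\in(z,z']$ that is
narrow or belongs to $\cE_2(n_{<q})\cup\cE_3(n_{<q},R)$.
\end{proposition}

\begin{proof}
Suppose not. Then all prime factors of $n$ in $(z,z']$ are good. Let $q_0$ be
the next prime of $n[z]$. By Lemma~\ref{lem:next} and (R1),
\[
 q_0\le\rho z^{L_2^2}\le R^2\le z',\qquad
 2\rho\,n[q_0]\le2\rho^2z^{2L_2^2}\le R.
\]
Let $q$ be any prime factor of $n$ in $(R^2,z']$, and put $m:=n_{<q}$. By
Proposition~\ref{prop:rich}, $m$ is $R$-rich. Both $m$ and $mq$ are proper
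divisors of $n$, so neither is pseudoperfect. As $q\notin\cE_3(m,R)$, we get
$g(mq)\ge g(m)/R^3$.

There are at most $L_2^2$ such primes, and
$g(n[R^2])\ge1/n[R^2]\ge R^{-2L_2^2}$. Hence
\[
 g(n[z'])\ge R^{-5L_2^2}=z^{-15L_2^4}.
\]
By Lemma~\ref{lem:next}, the next prime of the proper prefix $n[z']$ is at
most $\rho z^{15L_2^4}<z'$. This is impossible, since that prime exceeds~$z'$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $J:=\lfloor L_2/(20L_3)\rfloor$, $z_j:=y_4^{L_2^{5j}}$ and
$R_j:=z_j^{3L_2^2}$. Since $L_2^{5J}\le L^{1/4}$, we have $z_J\le y_5$. For
every $m$, the set
\[
 \cE(m):=\cE_2(m)\cup\bigcup_{0\le j<J}\cE_3(m,R_j)
\]
has mass $O(\Lambda^{-1/2})$. By Lemma~\ref{lem:count}, only
$O(xL^2\Lambda^{-1/2})$ regular integers $n$ have a prime factor $q$ in
$\cE(n_{<q})$.

By Proposition~\ref{prop:window}, every other regular $n$ has a narrow prime
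factor in each of the $J$ intervals $(z_j,z_{j+1}]$. A narrow prime $q$ with
$n_{<q}=m$ satisfies $q>y_4$ and $m/y_3<q\le\rho m$. For given $m$, the primes
with these properties have mass
\[
 \ll\frac{\log(\rho y_3)}{\log y_4}\ll L^{-0.1}.
\]
Lemma~\ref{lem:count} with $r=J$ bounds the number of these $n$ by
$O(xL^2(CL^{-0.1})^J)$, where $C$ is absolute. Altogether,
\begin{equation}\label{eq:regular}
 \#\{n:n\text{ is regular}\}\le x\exp\!\left(-\frac{L_2^2}{300L_3}\right).
\end{equation}
Adding the bound of Lemma~\ref{lem:irregular}, we obtain
$N(x)\le x\exp(-(\frac1{20}+o(1))L_2L_3)$, which implies the stated estimate.
The convergence of the series follows by partial summation.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
We use the theorem of Kubilius, as stated in \cite{Tenenbaum1999}. Let
$2\le T\le x$, and let $n$ be a uniformly random positive integer up to $x$.
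Then the exponents in $n$ of the primes $p\le T$ are within total variation
distance $O(\exp(-c\log x/\log T))$ of independent variables taking each value
$j\ge0$ with probability $(1-1/p)p^{-j}$. Here $c>0$ is absolute.

Take $T:=\exp(\sqrt L)$, and let $\delta_T$ be the density of the integers
divisible by some $a\in\cP$ with $a\le T$. This property depends only on the
exponents just mentioned, so $\delta_Tx+O(x\exp(-c\sqrt L))$ integers up to
$x$ have it. By Theorem~\ref{thm:main} and partial summation,
\[
 \varepsilon_T:=\sum_{a\in\cP,\ a>T}\frac1a
 \ll\exp\!\left(-\tfrac1{26}\log\log T\,\log\log\log T\right)
 \ll\exp\!\left(-\tfrac1{60}L_2L_3\right).
\]
There are at most $\varepsilon_Tx$ other pseudoperfect numbers up to $x$, and
$0\le\delta_{\rm p}-\delta_T\le\varepsilon_T$. This proves the first formula.

The same argument, with \eqref{eq:erdos} in place of Theorem~\ref{thm:main},
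counts the $n\le x$ with $\sigma(n)\ge2n$ to the same accuracy. These integers
are the pseudoperfect numbers together with the weird numbers, so the second
formula follows by subtraction.
\end{proof}

\begin{remark}
We do not claim that Theorem~\ref{thm:main} gives the true order of $N(x)$.
The size of the bound is set by condition (R2) alone. Every other class of
integers in the proof satisfies the much stronger estimate
\eqref{eq:regular}.
\end{remark}

\end{document}
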